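\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hor}{\operatorname{hor}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\Rem}[1]{\medskip\noindent\textbf{#1}\par\smallskip}

\title{Direct construction of conservation laws without\\
Cauchy-Kovalevskaya form: the optimal determining system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The direct conservation law method of Anco and Bluman is extended to overdetermined, underdetermined and gauge systems. For a closed system in solved form whose leading derivatives involve $r$ of the $n$ independent variables, the conservation laws correspond one-to-one to equivalence classes of solutions of a linear system posed on the solution space. This system consists of the adjoint symmetry equation and $r$ tiers of extra equations. Polynomial examples show that no smaller number of tiers suffices, for every $n\ge2$ and $1\le r\le n$. With $n$ tiers the method is complete for every system of PDEs, singular or not, up to de Rham cohomology. The bound $n$ is attained by Euler-Lagrange systems, for which a variational symmetry can vanish to order $n-1$ on solutions and still have a nontrivial Noether current.
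\end{abstract}

\section{Introduction}\label{intro}

This paper removes the Cauchy-Kovalevskaya hypothesis from the direct conservation law method of Anco and Bluman \cite{AB}. Under that hypothesis, a conservation law is determined by the values of its multiplier on the solution space, and these values are found from the adjoint symmetry equation together with extra equations of Helmholtz type. Druzhkov \cite{Dru} has shown that the first of these statements fails for general systems. We show that the second fails too, and we find the optimal replacement for both.

Sec.~\ref{method} gives the determining system, a construction formula for the conserved currents, and a version of both that needs no regularity. Sec.~\ref{extremal} proves optimality and treats variational systems. Sec.~\ref{conclude} summarizes the method and compares it with earlier work.

We consider a system
\begin{equation}\label{pde}
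G^a[u]=0,\qquad a=1,\dots,M,
\end{equation}
for $u=(u^1,\dots,u^N)$ as functions of $x=(x^1,\dots,x^n)\in\R^n$, $n\ge2$. No relation between $M$ and $N$ is assumed. The $G^a$ belong to the algebra $\cA$ of smooth functions of $x$ and finitely many derivatives $u^\sigma_J$, where $J$ is a multi-index. Total derivatives are written $D_i$ and $D_J$, and $I\subset\cA$ is the ideal generated by all $D_JG^a$. A function \emph{vanishes on the solution space} if it lies in $I$.

The sharpest results hold for the following class. Select finitely many \emph{leading} derivatives. Call these and all their derivatives \emph{principal}. Call the remaining $u^\sigma_J$ \emph{parametric}, and denote them collectively by $y$.

\begin{definition}\label{regular}
System \eqref{pde} is \emph{regular} if $I$ is generated, as an ordinary ideal, by functions
\[
z=u^\sigma_J-f^\sigma_J(x,y),
\]
one for each principal derivative $u^\sigma_J$. It has \emph{type} $r$, where $1\le r\le n$, if the leading derivatives involve differentiation only with respect to $x^1,\dots,x^r$.
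\end{definition}

For a regular system $(x,y,z)$ are global coordinates on jet space, and the solution space $\cE$ is given by $z=0$. Every regular system has type $n$.

Cauchy-Kovalevskaya systems have type $1$. Maxwell's equations, solved for $\vec E_t$, $\vec B_t$, $E^1_x$ and $B^1_x$, have type $2$. So do the incompressible Euler equations once the Poisson equation for the pressure is appended. Neither of these last two systems is of Cauchy-Kovalevskaya form, and both obey differential identities.

For an arbitrary system, let $I_k$ be the set of functions whose partial derivatives of all orders less than $k$ with respect to the $u^\sigma_J$ lie in $I$. These are the functions that \emph{vanish to order $k$} on the solution space. Thus $I_1=I$, and we put $I_k=\cA$ for $k\le0$. The Leibniz rule and the relation $[\partial/\partial u^\sigma_{Ji},D_i]=\partial/\partial u^\sigma_J$ (no sum) give
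\begin{equation}\label{Ik}
I_jI_k\subset I_{j+k},\qquad D_iI_k\subset I_k,\qquad
\partial I_k/\partial u^\sigma_J\subset I_{k-1}.
\end{equation}
For a regular system, Taylor's formula in $z$ shows that $I_k=I^k$.

Repeated upper and lower indices are summed, and $E_\sigma=(-D)_J\,\partial/\partial u^\sigma_J$ is the Euler operator.

\section{General treatment}\label{method}

We begin with conservation laws and multipliers.

\begin{definition}
A current $\Phi=(\Phi^1,\dots,\Phi^n)$ is \emph{conserved} if $D_i\Phi^i\in I$. It is \emph{trivial} if $\Phi^i-D_j\psi^{ij}\in I$ for some $\psi^{ij}=-\psi^{ji}$. A \emph{conservation law} is a conserved current modulo trivial ones.
\end{definition}

\begin{definition}
A set of functions $\Lambda=(\Lambda_1,\dots,\Lambda_M)$ is a \emph{multiplier} if $\Lambda_aG^a=D_i\Phi^i$ identically for some $\Phi$. It is a \emph{gauge multiplier} if the $\Phi^i$ can be chosen in $I$.
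\end{definition}

The gauge multipliers are exactly the sets $\Lambda_a=(-D)_JN^J_a$ that come from identities $N^J_aD_JG^a=0$. We write $\Lambda\in I_k$ if every component lies in $I_k$.

Integration by parts gives, for $k\ge0$,
\begin{equation}\label{parts}
R\in I^{k+1}\quad\Longrightarrow\quad
R=\Lambda_aG^a+D_i\Psi^i\ \text{ with }\ \Lambda_a\in I^k,\ \Psi^i\in I .
\end{equation}
Hence every conservation law has a multiplier, which is unique up to gauge multipliers. Conversely a multiplier determines its conservation law, because an identically conserved current is a curl \cite{Olv}.

\subsection{Determining system}

A set $\Lambda$ is a multiplier if and only if $E_\sigma(\Lambda_aG^a)=0$ for all functions $u$ \cite{Olv}. To work on the solution space we expand this condition about it. The equations of \emph{tier} $j$ are
\begin{equation}\label{tier}
\frac{\partial^jE_\sigma(\Lambda_aG^a)}
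{\partial u^{\sigma_1}_{J_1}\cdots\partial u^{\sigma_j}_{J_j}}=0
\quad\text{on the solution space.}
\end{equation}
Tiers $0,\dots,k$ together state that $E_\sigma(\Lambda_aG^a)\in I_{k+1}$.

Tier $0$ is the adjoint symmetry equation. For a first-order Cauchy-Kovalevskaya system and $\Lambda$ free of $t$ derivatives, $E_\sigma(\Lambda_aG^a)$ is affine in $z$. Tiers $0$ and $1$ are then the determining system of \cite{AB}.

\begin{theorem}\label{main}
Let system \eqref{pde} be regular of type $r$.
\begin{itemize}
\item[(a)] Every solution $\Lambda$ of tiers $0,\dots,r$ is congruent modulo $I_{r+1}$ to a multiplier.
\item[(b)] A multiplier yields the trivial conservation law if and only if it is the sum of a gauge multiplier and a set in $I_r$.
\end{itemize}
Consequently the conservation laws correspond one-to-one to the solutions of tiers $0,\dots,r$, taken modulo the solutions of the form described in {\rm(b)}.
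\end{theorem}

By \eqref{Ik}, terms of $\Lambda$ in $I_{r+1}$ do not affect tiers $0,\dots,r$. So $\Lambda$ can be taken to be a polynomial of degree at most $r$ in $z$. The unknowns are its coefficients, which are functions on $\cE$. The determining equations say that the Taylor coefficients of $E_\sigma(\Lambda_aG^a)$ in $z$ vanish up to degree $r$. For given differential order this is a finite linear system of PDEs in the variables $(x,y)$.

\subsection{Construction formula}

We use the variational bicomplex \cite{And}. Let $\Omega$ be the algebra of differential forms on jet space. Let $\Omega^{p,q}$ consist of the forms of degree $p$ in the contact forms $\theta^\sigma_J=du^\sigma_J-u^\sigma_{Ji}dx^i$ and of degree $q$ in the $dx^i$. Then $d=d_H+d_V$, where
\[
d_H=dx^i\wedge D_i,\qquad D_i\theta^\sigma_J=\theta^\sigma_{Ji},
\]
and $d_V$ raises $p$ by one. The part of a form $\alpha$ with $p=0$ is denoted $\hor\alpha$, so that $\hor d\alpha=d_H\hor\alpha$.

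Put $\nu=dx^1\wedge\dots\wedge dx^n$ and identify a current with the form $\Phi^i\,\partial_i\hook\nu$. Then $d_H\Phi=(D_i\Phi^i)\nu$, and the curls are the $d_H$-exact currents.

The forms on the solution space make up the bicomplex
\[
\Omega(\cE)=\Omega/(I\Omega+dI\wedge\Omega).
\]
We denote its $d$-cohomology by $H^*(\cE)$. For a regular system $\Omega(\cE)$ consists of the ordinary forms in $(x,y)$, and so $H^k(\cE)=0$ for $k>0$.

Define
\begin{equation}
\cF^k=\bigoplus_{p,q}I_{k-p}\,\Omega^{p,q}.
\end{equation}
By \eqref{Ik} this ideal is stable under both $d_H$ and $d_V$. A form in $\cF^k$ of total degree less than $k$ lies in $I\Omega$.

\begin{definition}
A \emph{$k$-completion} of $\Lambda$ is an $n$-form $\Theta=\Lambda_aG^a\nu+\Theta_1+\dots+\Theta_n$, with $\Theta_p\in\Omega^{p,n-p}$, such that $d\Theta\in\cF^{k+2}$.
\end{definition}

Lemma~\ref{complete} will show that every solution of tiers $0,\dots,k$ has a $k$-completion. The terms $\Theta_p$ are found one after another by integration by parts.

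For a regular system let $S(\lambda,x,y)=(x,\lambda y)$ and $S_0(x,y)=(x,0)$. For a form $\alpha$ on $\cE$ put
\[
h_y\alpha=\int_0^1(\partial_\lambda\hook S^*\alpha)\,d\lambda ,
\qquad\text{so that}\qquad dh_y+h_yd=1-S_0^* .
\]

\begin{theorem}\label{formula}
Let system \eqref{pde} be regular of type $r$, let $\Lambda$ solve tiers $0,\dots,r$, and let $\Theta$ be an $r$-completion of $\Lambda$. Define $K(x)$ by $S_0^*(\Theta|_\cE)=K\nu$. Then the conservation law corresponding to $\Lambda$ is given on $\cE$ by
\begin{equation}\label{Phi}
\Phi=\hor h_y(\Theta|_\cE)
+\Big(\int_0^1\lambda^{n-1}K(\lambda x)\,d\lambda\Big)\,x^i\partial_i\hook\nu .
\end{equation}
Only the terms $\Theta_p$ with $1\le p\le r+1$ contribute.
\end{theorem}

For $r=1$ there are two such terms, as in the flux formula of \cite{AB}.

\subsection{Systems without regularity}

Now let \eqref{pde} be completely arbitrary. A conservation law is called \emph{topological} if it is represented by the horizontal part of a closed form in $\Omega(\cE)$. If $H^{n-1}(\cE)=0$, only the trivial law is topological.

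\begin{theorem}\label{general}
The following statements hold for every system \eqref{pde}.
\begin{itemize}
\item[(a)] A conservation law with a multiplier in $I_n$ is topological.
\item[(b)] Let $\Lambda$ solve tiers $0,\dots,n$. Its $n$-completions $\Theta$ are closed on $\cE$ and all define the same class $c(\Lambda)\in H^n(\cE)$.
\item[(c)] If $c(\Lambda)=0$ and $\Theta=d\Psi$ on $\cE$, then $\hor\Psi$ defines a conservation law, which is determined by $\Lambda$ up to topological laws. It has a representative $\Phi$ with $D_i\Phi^i-\Lambda_aG^a\in I_2$.
\item[(d)] If $\Lambda$ is a multiplier, then $c(\Lambda)=0$, and {\rm(c)} returns the conservation law of $\Lambda$ up to topological laws.
\end{itemize}
In particular, if $H^{n-1}(\cE)=H^n(\cE)=0$, then every solution of tiers $0,\dots,n$ yields a well-defined conservation law, and all conservation laws are obtained in this way.
\end{theorem}

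\subsection{Proofs of the main theorems}

The first two lemmas are standard in the theory of the variational bicomplex (compare \cite{Vin,Ver}). We prove them in the form needed here.

\begin{lemma}\label{koszul}
Let $p\ge1$.
\begin{itemize}
\item[(i)] For every system and every $k$, the complex $(\Omega^{p,*}/I_k\Omega^{p,*},d_H)$ is exact in degrees $q<n$.
\item[(ii)] For a regular system of type $r$, the complex $(\Omega^{p,*}(\cE),d_H)$ is exact in degrees $q<n-r$.
\end{itemize}
\end{lemma}

\begin{proof}
Antisymmetrization commutes with the $D_i$. So we may replace the wedge product of the $p$ contact forms by a tensor product.

(i) Write an element uniquely as $\alpha=\sum\theta^\sigma_J\otimes\alpha^J_\sigma$, and identify $\theta^\sigma_J$ in the first factor with the monomial $\xi_J\theta^\sigma$ in commuting variables $\xi_1,\dots,\xi_n$. The part of $d_H$ that raises the degree in $\xi$ is multiplication by $\xi_idx^i$. This is the Koszul differential on polynomials with values in a real vector space, which is exact in degrees $q<n$.

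Suppose $d_H\alpha=0$ and $q<n$. The part of $\alpha$ of highest degree in $\xi$ is Koszul closed, hence Koszul exact. It can therefore be removed by subtracting a $d_H$-exact form. After finitely many steps nothing remains.

(ii) The contact forms $\theta^y$ of the parametric derivatives are a basis of $\Omega^{1,0}(\cE)$. By the definition of type, $u^\sigma_J$ is parametric if and only if it remains parametric when all indices greater than $r$ are deleted from $J$. The argument for (i), applied with $\xi_{r+1},\dots,\xi_n$, thus shows that
\[
d'=\sum_{j>r}dx^j\wedge D_j
\]
is exact on forms of degree less than $n-r$ in $dx^{r+1},\dots,dx^n$.

Suppose $d_H\alpha=0$ and $q<n-r$. The part of $\alpha$ of lowest degree in $dx^1,\dots,dx^r$ is $d'$-closed, so it equals $d'\beta$ for some $\beta$ of the same degree in these forms. Subtracting $d_H\beta$ raises that lowest degree. Repetition completes the proof.
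\end{proof}

\begin{lemma}\label{stair}
Let $p_0\ge1$, and let $\alpha$ be a form of fixed total degree whose components all have $p\ge p_0$.
\begin{itemize}
\item[(i)] If these components have $q<n$ and $d\alpha\in\cF^k$, then $\alpha-d\beta\in\cF^k$ for some $\beta$ with $p\ge p_0$.
\item[(ii)] If $\alpha$ is a closed form on $\cE$ for a regular system of type $r$, and its components have $q<n-r$, then $\alpha=d\beta$ on $\cE$ for some $\beta$ with $p\ge p_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Work in the bicomplex $\Omega/\cF^k$ for (i) and in $\Omega(\cE)$ for (ii). The component of $\alpha$ with the largest $q$ is $d_H$-closed. By Lemma~\ref{koszul} it equals $d_H\beta_0$, where $\beta_0$ has the same $p$; if $q=0$ it vanishes. Replace $\alpha$ by $\alpha-d\beta_0$ and use induction on the largest $q$.
\end{proof}

\begin{lemma}\label{complete}
The following hold for every system.
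\begin{itemize}
\item[(i)] Every solution of tiers $0,\dots,k$ has a $k$-completion.
\item[(ii)] If $D_i\Phi^i\in I_k$, there is an $(n-1)$-form $\tilde\Phi$ with $\hor\tilde\Phi=\Phi$ and $d\tilde\Phi\in\cF^k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $L=\Lambda_aG^a$. Integration by parts gives $\Theta_1\in\Omega^{1,n-1}$ such that
\[
d(L\nu+\Theta_1)=E_\sigma(L)\,\theta^\sigma\wedge\nu+d_V\Theta_1 .
\]
The first term on the right lies in $\cF^{k+2}$, because $E_\sigma(L)\in I_{k+1}$. Hence the form $d_V\Theta_1\in\Omega^{2,n-1}$ is closed modulo $\cF^{k+2}$. Lemma~\ref{stair}(i) gives $\beta$ with $p\ge2$ and $d_V\Theta_1-d\beta\in\cF^{k+2}$. Take $\Theta=L\nu+\Theta_1-\beta$.

(ii) Since $d_H\Phi\in\cF^k$, the form $d_V\Phi\in\Omega^{1,n-1}$ is closed modulo $\cF^k$. Lemma~\ref{stair}(i) gives $\beta$ with $p\ge1$ and $d_V\Phi-d\beta\in\cF^k$. Take $\tilde\Phi=\Phi-\beta$.
\end{proof}

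\begin{proof}[Proof of Theorem~\ref{general}]
(a) Here $D_i\Phi^i\in I_{n+1}$. By Lemma~\ref{complete}(ii), $d\tilde\Phi$ is an $n$-form in $\cF^{n+1}$, and so it lies in $I\Omega$. Thus $\tilde\Phi$ is closed on $\cE$.

(b) The $(n+1)$-form $d\Theta$ lies in $\cF^{n+2}$, hence in $I\Omega$. The difference of two completions is an $n$-form with $p\ge1$, so with $q<n$, and it is closed modulo $\cF^{n+2}$. By Lemma~\ref{stair}(i) it equals $d\beta$ on $\cE$, where $\hor\beta=0$.

(c) By the proof of (b), $\Psi$ is unique on $\cE$ up to closed forms and forms with no horizontal part. This gives the uniqueness statement.

Since $I\Omega+dI\wedge\Omega=I\Omega+d(I\Omega)$, we can lift $\Psi$ to jet space so that $\Theta=d\Psi+\alpha$ with $\alpha\in I\Omega$. Let $\Phi=\hor\Psi$ and $\hor\alpha=R\nu$. Then
\[
\Lambda_aG^a=D_i\Phi^i+R,\qquad R\in I,
\]
so $\Phi$ is conserved. Moreover $d\alpha=d\Theta\in I\Omega$. The $(1,n)$ component of $d\alpha$ is $d_V(R\nu)$ plus an element of $d_H(I\Omega)\subset I\Omega$. Hence every $\partial R/\partial u^\sigma_J$ lies in $I$, that is, $R\in I_2$.

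(d) If $\Lambda_aG^a=D_i\Phi^i$, then $d\Phi$ is a completion, and we may take $\Psi=\Phi$.
\end{proof}

For a regular system we need one more homotopy operator. Let $\pi(x,y,z)=(x,y)$ and $T_\lambda(x,y,z)=(x,y,\lambda z)$, let $Z=\sum z\,\partial/\partial z$, and put
\[
h_z\alpha=\int_0^1T_\lambda^*(Z\hook\alpha)\,\frac{d\lambda}{\lambda}.
\]
The usual homotopy formula reads
\begin{equation}\label{hz}
dh_z\alpha+h_zd\alpha=\alpha-\pi^*(\alpha|_\cE),\qquad (h_z\alpha)|_\cE=0 .
\end{equation}

\begin{lemma}\label{normal}
For a regular system, $h_z\cF^k\subset\cF^k$. Moreover $\pi^*\beta\in\cF^k$ for every form $\beta$ on $\cE$ with $p\ge k$.
\end{lemma}

\begin{proof}
Since $I_j=I^j$, the ideal $\cF^k$ is the $k$th power of $\cF^1$. The ideal $\cF^1$ is generated by the $z$, $d_Vz$ and $d_Vy$. Modulo $I\Omega$ we have $d_Vz\equiv dz$, because $D_iz\in I$, and $d_Vy\equiv\pi^*\theta^y$. Hence $\cF^1$ is also generated by
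\[
z,\qquad dz,\qquad \pi^*\theta^y .
\]
This proves the second statement.

Contraction with $Z$ sends $dz$ to $z$ and annihilates the other generators. The map $T_\lambda^*$ rescales $z$ and $dz$ and fixes $\pi^*\theta^y$. So $h_z$ takes a multiple of a product of $k$ generators to a sum of such multiples.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{formula}]
Let $\Lambda$ solve tiers $0,\dots,r$, and let $\Theta$ be an $r$-completion. The closed $(n+1)$-form $(d\Theta)|_\cE$ has $p\ge r+2$, and hence $q<n-r$. By Lemma~\ref{stair}(ii) it equals $d\beta$, where $\beta$ has $p\ge r+2$. By \eqref{hz} the form
\[
\Theta'=\Theta-h_zd\Theta-\pi^*\beta
\]
is closed on the whole jet space. By Lemma~\ref{normal} the two subtracted terms lie in $\cF^{r+2}$. Therefore
\[
\hor\Theta'=(\Lambda_aG^a-R)\nu,\qquad R\in I^{r+2}.
\]

The restriction $\Theta'|_\cE=\Theta|_\cE-\beta$ is closed. So it equals $d\Psi$, where
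\[
\Psi=h_y(\Theta'|_\cE)+\Big(\int_0^1\lambda^{n-1}K'(\lambda x)\,d\lambda\Big)x^i\partial_i\hook\nu,
\qquad K'\nu=S_0^*(\Theta'|_\cE).
\]
By \eqref{hz}, $\Theta'=d(h_z\Theta'+\pi^*\Psi)$. Taking horizontal parts gives a current $\hat\Phi$ with
\[
D_i\hat\Phi^i=\Lambda_aG^a-R,\qquad \hat\Phi|_\cE=\hor\Psi .
\]
By \eqref{parts}, $R=\Lambda'_aG^a+D_i\Xi^i$ with $\Lambda'\in I^{r+1}$ and $\Xi^i\in I$. Thus $\Lambda-\Lambda'$ is a multiplier, and its current $\hat\Phi+\Xi$ restricts to $\hor\Psi$ on $\cE$. This proves Theorem~\ref{main}(a).

To obtain \eqref{Phi}, note that on $\cE$
\[
S^*\theta^y=y\,d\lambda+\lambda\,\theta^y
+\sum_{i\le r}\big(\lambda D_iy-(D_iy)\circ S\big)\,dx^i .
\]
The terms with $i>r$ cancel because $D_iy$ is then itself a parametric coordinate. Modulo contact forms, every $S^*\theta^y$ therefore lies in the span of the $r+1$ forms $d\lambda,dx^1,\dots,dx^r$. Similarly $S_0^*\theta^y$ lies in the span of $dx^1,\dots,dx^r$. Hence $\hor h_y$ and $S_0^*$ annihilate all forms with $p\ge r+2$, and in particular $\beta$. The term $\Lambda_aG^a\nu$ vanishes on $\cE$. It follows that $\hor\Psi$ is the current \eqref{Phi} and that only $\Theta_1,\dots,\Theta_{r+1}$ contribute.

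It remains to prove Theorem~\ref{main}(b). A multiplier of the trivial law is a gauge multiplier. Conversely, suppose a multiplier is the sum of a gauge multiplier and a set in $I_r$. Then its conservation law has a current with $D_i\Phi^i\in I_{r+1}$. Take $\tilde\Phi$ from Lemma~\ref{complete}(ii). The closed $n$-form $(d\tilde\Phi)|_\cE$ has $p\ge r+1$, and hence $q<n-r$. By Lemma~\ref{stair}(ii) it equals $d\gamma$ with $\hor\gamma=0$. Then $\tilde\Phi|_\cE-\gamma$ is closed, and so it is exact because $H^{n-1}(\cE)=0$. Its horizontal part $\Phi|_\cE$ is therefore a curl.
\end{proof}

\Rem{Remarks on differential identities:}

The proof of Theorem~\ref{main} uses the type only through Lemma~\ref{koszul}(ii). Another source of that vanishing statement is the $k$-line theorem \cite{Ver}. It says that if the linearization $P_0\to P_1$ of the system on $\cE$ extends to a formally exact complex $P_0\to P_1\to\dots\to P_{k-1}\to0$, then $\Omega^{p,*}(\cE)$ is exact in degrees $q\le n-k$ for all $p\ge1$. For a regular system with such a complex, Theorem~\ref{main} therefore also holds with $r=k-1$. In the absence of differential identities this gives $r=1$, which is the known case \cite{Vin}.

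\section{Treatment of extremal systems}\label{extremal}

We now show that both parts of Theorem~\ref{main} are best possible. Fix $n\ge2$ and $1\le r\le n$.

On $\R^{3n}$, with coordinates $w=(a_\alpha,b_\alpha,c_\alpha)$, $\alpha=1,\dots,n$, define
\[
P=\prod_{\alpha=1}^n(a_\alpha^2+b_\alpha^2),\qquad
X_\alpha=a_\alpha\frac{\partial}{\partial b_\alpha}-b_\alpha\frac{\partial}{\partial a_\alpha}
+(1-P)\frac{\partial}{\partial c_\alpha}
\quad\text{(no sum).}
\]
The vector fields $X_\alpha$ annihilate $P$, commute with each other, and have complete flows.

Let $\varphi_\alpha$ be the polar angle in the $(a_\alpha,b_\alpha)$ plane. For $m=n-1$ and $m=n$ define the $m$-form
\begin{equation}\label{eta}
\eta_m=\int_0^P\Big(\bigwedge_{\alpha=1}^m\big((1-s)\,d\varphi_\alpha-dc_\alpha\big)\Big)\,ds ,
\end{equation}
where the integral acts on the coefficients. Each coefficient is a polynomial in $P$ that is divisible by $P$. This factor clears the denominators of the $d\varphi_\alpha$, so $\eta_m$ is a polynomial form. Its differential is
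\[
\omega_m=d\eta_m=dP\wedge\bigwedge_{\alpha=1}^m\big((1-P)\,d\varphi_\alpha-dc_\alpha\big).
\]
Every factor here is annihilated by every $X_\beta$, so
\begin{equation}\label{basic}
X_\beta\hook\omega_m=0 .
\end{equation}
The $X_\beta$ are tangent to the torus $\{a_\alpha^2+b_\alpha^2=1,\ c_\alpha=0\}$, and on this torus
\begin{equation}\label{period}
\eta_m=\frac1{m+1}\,d\varphi_1\wedge\dots\wedge d\varphi_m .
\end{equation}

Take as dependent variables $w$, together with $A^\alpha_i$ for $i\le r$ and $V^i$ for $i\le n$. Consider the system
\begin{equation}\label{example}
\begin{aligned}
G_i&=D_iw-A^\alpha_iX_\alpha(w)=0, && 1\le i\le r,\\
C^\alpha_{ij}&=D_iA^\alpha_j-D_jA^\alpha_i=0, && 1\le i<j\le r,\\
G_0&=D_iV^i-\ell=0, && \ell=\eta_n(D_1w,\dots,D_nw).
\end{aligned}
\end{equation}

\begin{theorem}\label{sharp}
System \eqref{example} is polynomial and regular of type $r$.
\begin{itemize}
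\item[(a)] It has a multiplier in $I_{r-1}$ whose conservation law is nontrivial.
\item[(b)] It has a solution of tiers $0,\dots,r-1$ that does not agree on the solution space with any multiplier.
\end{itemize}
\end{theorem}

Thus $I_r$ cannot be replaced by $I_{r-1}$ in Theorem~\ref{main}(b), and the last tier cannot be omitted in Theorem~\ref{main}(a). The second statement remains true even if one asks only for agreement modulo $I$. The case $r=n$ shows that the order $n$ in Theorem~\ref{general}(a) is optimal as well.

\begin{proof}
\emph{Regularity.} It suffices to check two properties:
\begin{itemize}
\item[(1)] each principal derivative is congruent modulo $I$ to a function of $(x,y)$;
\item[(2)] at any point $x$, any finitely many parametric derivatives take arbitrary values on smooth solutions.
\end{itemize}
Indeed, (1) provides the functions $z\in I$. For $f\in I$, the function $f|_{z=0}$ of $(x,y)$ then lies in $I$, and so it vanishes by (2). Hence $f$ lies in the ideal generated by the $z$.

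Choose as leading derivatives $D_iw$ for $i\le r$, $D_iA^\alpha_j$ for $i<j\le r$, and $D_1V^1$. Rank all derivatives first by total order, then by dependent variable, then lexicographically. Among the dependent variables put $V^1$ highest and $A_j$ above $A_i$ for $j>i$. Each equation expresses its leading derivative through lower ones, and (1) follows by induction.

For (2), fix a point $x_0$. Take arbitrary functions $w_0(x^{r+1},\dots,x^n)$, and arbitrary functions $\tau^\alpha(x)$ vanishing on the slice $x^i=x^i_0$, $i\le r$. Then
\[
w=\exp(\tau^\alpha X_\alpha)\,w_0,\qquad A^\alpha_i=\partial_i\tau^\alpha
\]
solve the first two sets of equations. At $x_0$ the parametric derivatives of $w$ are the derivatives of $w_0$. The parametric derivatives of the $A^\alpha_i$ are the derivatives of $\tau^\alpha$ that involve at least one of $x^1,\dots,x^r$, each occurring exactly once. Finally $V^2,\dots,V^n$ are arbitrary, and $V^1$ is found by integration in $x^1$ with arbitrary initial values. This proves (2).

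\smallskip
\emph{A test for divergences.} Choose $\chi\in C^\infty(\R)$ such that $\chi'$ has compact support and integral $1$. For parameters $\kappa_\alpha$ and $\epsilon_\alpha$ put
\begin{equation}\label{test}
\begin{gathered}
\varphi_\alpha=\kappa_\alpha+\epsilon_\alpha\chi(x^\alpha)\quad\text{(no sum)},\\
(a_\alpha,b_\alpha,c_\alpha)=(\cos\varphi_\alpha,\sin\varphi_\alpha,0),\qquad
A^\alpha_i=\partial_i\varphi_\alpha,\qquad V^i=0 .
\end{gathered}
\end{equation}
These functions satisfy $G_i=0$ for $1\le i\le r$ and $C^\alpha_{ij}=0$. By \eqref{period},
\begin{equation}\label{G0}
G_0=-\frac1{n+1}\prod_{\alpha=1}^n\epsilon_\alpha\chi'(x^\alpha).
\end{equation}

For $f\in\cA$ define a function $\langle f\rangle_m$ of $x$ as follows. Evaluate $f$ on \eqref{test} and average over $\kappa\in[0,2\pi]^n$. Then differentiate once with respect to each of $\epsilon_1,\dots,\epsilon_m$, and set all $\epsilon_\alpha=0$. Clearly $\langle D_if\rangle_m=\partial_i\langle f\rangle_m$.

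If $x^\alpha$ lies outside the support of $\chi'$, a change of $\epsilon_\alpha$ acts near $x$ as a shift of $\kappa_\alpha$, and this does not change the average. So $\langle f\rangle_m$ has compact support in $x^1,\dots,x^m$. Consequently
\begin{equation}\label{zero}
\int_{\R^m}\langle D_if\rangle_m\,dx^1\cdots dx^m=0,\qquad i\le m .
\end{equation}
By \eqref{G0}, every element of $I$ evaluates to a smooth multiple of $\epsilon_1\cdots\epsilon_n$. Hence
\begin{equation}\label{kill}
\langle f\rangle_{n-1}=0\ \text{ for } f\in I,\qquad
\langle f\rangle_n=0\ \text{ for } f\in I^2 .
\end{equation}

\smallskip
\emph{Proof of (a).} Let $\Phi=\hor\eta_{n-1}$. By \eqref{basic},
\[
D_i\Phi^i=\omega_{n-1}(D_1w,\dots,D_nw)
=\omega_{n-1}(G_1,\dots,G_r,D_{r+1}w,\dots,D_nw).
\]
So $\Phi$ has the multiplier whose only nonzero component is
\begin{equation}\label{mult}
\omega_{n-1}(\,\cdot\,,G_2,\dots,G_r,D_{r+1}w,\dots,D_nw),
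\end{equation}
paired with $G_1$. This lies in $I^{r-1}$.

If $\Phi$ were trivial, then $\Phi^n-\sum_{j<n}D_j\psi^{nj}$ would lie in $I$. By \eqref{zero} and \eqref{kill}, the integral of $\langle\Phi^n\rangle_{n-1}$ over $\R^{n-1}$ would vanish. But \eqref{period} gives
\[
\langle\Phi^n\rangle_{n-1}=\frac{(-1)^{n-1}}{n}\prod_{\alpha<n}\chi'(x^\alpha),
\]
whose integral is $\pm1/n$.

\smallskip
\emph{Proof of (b).} Let $\Lambda$ have component $1$ on $G_0$ and all other components zero. The Euler expressions of $G_0$ with respect to $A$ and $V$ vanish. Cartan's formula for the variation of $\eta_n$, together with \eqref{basic}, gives
\begin{equation}\label{Eell}
E_w(\ell)=\omega_n(\,\cdot\,,D_1w,\dots,D_nw)
=\omega_n(\,\cdot\,,G_1,\dots,G_r,D_{r+1}w,\dots,D_nw)\in I^r .
\end{equation}
Thus $\Lambda$ solves tiers $0,\dots,r-1$.

If $\Lambda$ were congruent modulo $I$ to a multiplier, then $G_0$ would be a divergence plus an element of $I^2$. By \eqref{zero} and \eqref{kill}, the integral of $\langle G_0\rangle_n$ over $\R^n$ would vanish. By \eqref{G0} it equals $-1/(n+1)$.
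\end{proof}

\Rem{Remarks on locality and topology:}

The solution space of \eqref{example} is contractible, so the conservation law in (a) is not topological.

If smooth coefficients are allowed, both phenomena persist in every neighbourhood of a single point. In the definitions of $X_\alpha$ and $\eta_m$, replace $1-P$ and $1-s$ by $g(P)$ and $g(s)$, where $g(s)=e^{-1/s^2}\sin^2(1/s)$. Run the test on the tori $a_\alpha^2+b_\alpha^2=P_k^{1/n}$, $c_\alpha=0$, where $P_k=1/(k\pi)$, and take the support of $\chi'$ small. These tori shrink to the origin. The constant $1/(m+1)$ in \eqref{period} becomes $\int_0^{P_k}g(s)^m\,ds>0$, and the proof is otherwise unchanged.

The topological exception in Theorem~\ref{general}(a) is necessary. For $n=2$, take the single equation $a^2+b^2=1$ and the angle form $d\varphi$, cut off near $a=b=0$. Its horizontal part has a multiplier that vanishes near the circle. The same test, with one angle, shows that this conservation law is nontrivial.

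\Rem{Remarks on variational principles:}

For an Euler-Lagrange system, the multipliers are the characteristics of the symmetries that leave the action invariant up to a boundary term \cite{Olv}. Olver \cite{Olv86} raised the question whether a symmetry that vanishes on solutions can have a nontrivial Noether current (see the account in \cite{Dru}). We show that this happens in every dimension, with the highest order of vanishing that Theorem~\ref{main} permits.

Take $r=n$ in \eqref{example}. Introduce new dependent variables $p^i\in\R^{3n}$, $B^{ij}_\alpha=-B^{ji}_\alpha$ and $v$, and let
\begin{equation}\label{lagr}
\mathcal L=\sum_{i=1}^np^i\cdot G_i+\sum_{i<j}B^{ij}_\alpha C^\alpha_{ij}+vG_0 .
\end{equation}

\begin{theorem}\label{noether}
For every $n\ge2$, the Euler-Lagrange system of the polynomial Lagrangian \eqref{lagr} is regular.
\begin{itemize}
\item[(a)] It has a variational symmetry whose characteristic lies in $I_{n-1}$ and whose Noether current is nontrivial.
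\item[(b)] The symmetry $\partial/\partial v$ solves tiers $0,\dots,n-1$, but no variational symmetry agrees with it on the solution space.
\end{itemize}
\end{theorem}

\begin{proof}
Variation of $p$, $B$ and $v$ gives \eqref{example}, and variation of $V$ gives $D_iv=0$. By \eqref{Eell}, the expression
\[
E_w(v\ell)=vE_w(\ell)-(D_iv)\,\partial\ell/\partial w_i
\]
vanishes as a consequence of these equations. The remaining equations, from variation of $w$ and $A$, may therefore be written as
\begin{align}
D_ip^i_\mu+A^\alpha_i\,p^i_\rho\,\frac{\partial X^\rho_\alpha}{\partial w^\mu}&=0,\label{peq}\\
W^j_\alpha:=D_iB^{ij}_\alpha+p^j\cdot X_\alpha&=0,\label{Beq}
\end{align}
where $\mu,\rho$ label the components of $w$.

Add the leading derivatives $D_iv$, $D_1p^1$, $D_1B^{1j}$ for $j\ge2$, and $D_2B^{12}$. Rank $p^1$ above the other $p^i$, and rank $B^{12}$ above the other $B^{1j}$, and these above the remaining $B^{ij}$. Property (1) follows as before.

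For property (2), start from any solution of \eqref{example} and any constant $v$. Choose $p^2,\dots,p^n$ freely. Then \eqref{peq} is a linear ODE in $x^1$ for $p^1$, with free initial values. Equations \eqref{example} and \eqref{peq} give, for any $B$,
\begin{equation}\label{bianchi}
D_jW^j_\alpha=D_j(p^j\cdot X_\alpha)=A^\beta_j\,p^j\cdot[X_\beta,X_\alpha]=0 .
\end{equation}
Choose $B^{ij}$ freely for $i,j\ge2$. On the hyperplane $x^1=x^1_0$ choose $B^{1j}$ freely for $j\ge3$, and solve $W^1=0$ there for $B^{12}$ by integration in $x^2$, with free initial values. Then solve $W^j=0$ for $B^{1j}$, $j\ge2$, by integration in $x^1$. By \eqref{bianchi} we have $D_1W^1=0$, so $W^1=0$ everywhere. The free data correspond exactly to the parametric derivatives, and so the system is regular.

The two sets $\Lambda$ used in Theorem~\ref{sharp} extend by zero to the new equations. They become the characteristic with $\delta p^1$ equal to \eqref{mult}, and the characteristic $\delta v=1$. The new equations are linear and homogeneous in $(p,B,v)$, so the test functions \eqref{test} satisfy them when extended by $p=B=v=0$. Hence \eqref{zero} and \eqref{kill} still hold, and the proofs of (a) and (b) in Theorem~\ref{sharp} apply unchanged.
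\end{proof}

\section{Summary and concluding remarks}\label{conclude}

For a regular system $G$, Theorems~\ref{main} and~\ref{formula} give the following method for finding all local conservation laws.
\begin{enumerate}
\item Count the number $r$ of independent variables that occur in the leading derivatives.
\item Take $\Lambda$ to be a polynomial of degree at most $r$ in the coordinates $z$, with unknown coefficients on the solution space.
\item Solve the linear system formed by the adjoint symmetry equation and tiers $1,\dots,r$.
\item Discard the solutions that are gauge multipliers up to terms of degree $r$ in $z$. Exactly these give the trivial law.
\item Complete each remaining solution to a form $\Theta$ and apply \eqref{Phi}.
\end{enumerate}
By Theorem~\ref{sharp}, the number $r$ cannot be lowered in step 3 or in step 4, for any $r\le n$. For a system that is not regular one uses $n$ tiers and Theorem~\ref{general}.

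The case of one extra tier is well understood. The correspondence between conservation laws and multipliers for Cauchy-Kovalevskaya and normal systems is due to Mart\'{\i}nez Alonso \cite{MA} and Olver \cite{Olv86,Olv}. The explicit determining system is that of \cite{AB}. Vinogradov's two-line theorem \cite{Vin} covers regular systems without differential identities. Anco \cite{Anc} develops the method for closed systems in solved form, including those with identities, using the adjoint symmetry and Helmholtz-type equations. Theorem~\ref{sharp} shows that tiers $0$ and $1$ alone do not suffice in that generality.

The closest earlier result is Druzhkov's example \cite{Dru} of a nontrivial conservation law of the system $u_t=4u_x^3+u_{xxx}$, $u_y=0$, whose multiplier vanishes on solutions. In our terms it establishes the case $n=3$, $r=2$ of the phenomenon in Theorem~\ref{sharp}(a). It corresponds to a nonzero second differential in Vinogradov's spectral sequence, whereas system \eqref{example} gives a nonzero $r$th differential for every $r\le n$. A related classical mechanism is Chern-Simons transgression (see \cite{BBH}). For flat connections in dimension $n=2k$ it gives a current with divergence $\operatorname{tr}F^k$, which vanishes to order $n/2$. The currents of Sec.~\ref{extremal} have divergences that vanish to order $n$ when $r=n$.

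The tools of Sec.~\ref{method} are taken from the cohomological theory of conservation laws \cite{Vin,BG,BBH,Ver}, where currents are encoded by closed forms and the vanishing statement of Lemma~\ref{koszul}(ii) is familiar. Lemma~\ref{normal} is a version of the filtered Poincar\'e lemma \cite{BO}. Our contribution is the resulting finite determining system for $\Lambda$, its validity without regularity, and the exact number of tiers required.

Two questions are not settled here. For a system that is not regular, Theorem~\ref{general} produces all conservation laws, but we have not described which solutions of the determining system produce the trivial one. Also, our examples attain the bounds on the whole jet space, or near a special point. We have not determined the best bounds for germs at a generic point of an analytic system, which may be smaller.

\end{document}
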